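\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The optimal range of exponents for the Helmholtz decomposition above a Lipschitz graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^{d+1}$ be the region above a Lipschitz graph, and let $Y^{q,r}(\Omega)$ consist of the vector fields that are $L^r$ along the vertical translates of the boundary and $L^q$ in the height. Maekawa and Miura proved the Helmholtz decomposition in this space for $r=2$. We show that it holds for all such domains if and only if $1\le 1/q+2/r\le 2$ when $d\ge2$, and if and only if $1/2\le 1/q+1/r\le 3/2$ when $d=1$. In the plane we also find the exact range for each Lipschitz constant. Both results come from a necessary and sufficient condition for an individual domain. We further show that the Stokes semigroup is bounded analytic in $Y^{q,2}_\sigma(\Omega)$.
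\end{abstract}

\section{Introduction}

Let $d\ge1$ and $n=d+1$. We are concerned with the splitting of vector fields into solenoidal and gradient parts in the domain
\begin{equation}\label{domain}
\Omega=\{(x,x_n)\in\R^d\times\R \mid x_n>\eta(x)\},\qquad \|\nabla\eta\|_{L^\infty(\R^d)}\le L<\infty .
\end{equation}
In $L^2$ this splitting, the Helmholtz decomposition, is given by an orthogonal projection, whereas in $L^q$ it depends on the geometry. It holds for all $1<q<\infty$ in bounded smooth or $C^1$ domains \cite{FM,SS} and in bounded convex domains \cite{GS}. For the class of bounded Lipschitz domains the optimal range is $3/2\le q\le3$ if $n\ge3$ \cite{FMM}, and $4/3\le q\le4$ if $n=2$ \cite{Mi}. Smoothness does not help when the boundary is noncompact, as Bogovski\u{\i}'s rounded sector shows \cite{Bo}. This has led to the use of other spaces. Farwig, Kozono and Sohr \cite{FKS} work in $L^2\cap L^q$ and $L^2+L^q$, while Maekawa and Miura \cite{MM} introduced the following anisotropic spaces.

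Write $[x,t]=(x,\eta(x)+t)$ and call $t$ the height of this point. For a function or vector field $f$, let $f(t)$ be the slice $x\mapsto f([x,t])$; in particular $\nabla u(t)$ is a slice of the full gradient of $u$. Throughout the paper $1<q,r<\infty$, and $q',r'$ are the conjugate exponents. We denote by $Y^{q,r}=Y^{q,r}(\Omega)$ the space of vector fields with
\[
\|f\|_{q,r}=\Big(\int_0^\infty\|f(t)\|_{L^r(\R^d)}^q\dd t\Big)^{1/q}<\infty .
\]
Let $Y^{q,r}_\sigma$ be the closure in $Y^{q,r}$ of the space $C^\infty_{0,\sigma}(\Omega)$ of solenoidal test fields, and let $Y^{q,r}_G=\{\nabla p\in Y^{q,r}\mid p\in L^1_{loc}(\Omega)\}$. The orthogonal projection of $L^2=Y^{2,2}$ onto $Y^{2,2}_G$ is denoted by $Q$.

\begin{df}
The space $Y^{q,r}$ admits the Helmholtz decomposition if every $f\in Y^{q,r}$ can be written in exactly one way as $f=v+\nabla p$ with $v\in Y^{q,r}_\sigma$ and $\nabla p\in Y^{q,r}_G$, and
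\begin{equation}\label{HD}
\|v\|_{q,r}+\|\nabla p\|_{q,r}\le C\|f\|_{q,r}.
\end{equation}
The decomposition is called consistent if $\nabla p=Qf$ whenever $f\in Y^{q,r}\cap L^2$.
\end{df}

The main theorem of \cite{MM} gives the decomposition for $r=2$ and all $q$. Other values of $r$ are treated there only under additional hypotheses on the Poisson and Dirichlet--Neumann operators. We determine the whole range.

\begin{thm}\label{thm.main}
The space $Y^{q,r}(\Omega)$ admits the Helmholtz decomposition for every Lipschitz function $\eta$ if and only if
\begin{equation}\label{range}
1\le\frac1q+\frac2r\le2\quad\text{when } d\ge2,\qquad\quad
\frac12\le\frac1q+\frac1r\le\frac32\quad\text{when } d=1 .
\end{equation}
In this range the decomposition is consistent, and the constant in \eqref{HD} depends only on $d,q,r,L$. Outside this range it fails for some smooth $\eta$ whose derivatives of every positive order are bounded.
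\end{thm}

\begin{thm}\label{thm.plane}
Let $d=1$ and $L>0$. The space $Y^{q,r}(\Omega)$ admits the Helmholtz decomposition for every $\eta$ with $\|\eta'\|_{L^\infty}\le L$ if and only if
\begin{equation}\label{range.plane}
\Big|\frac1q+\frac1r-1\Big|<\frac{\pi}{\pi+2\arctan L}.
\end{equation}
\end{thm}

Both theorems follow from a criterion for a single domain. For $z\in\R^d$ and $\rho>0$ set
\[
I_\rho(z)=z+(-\rho,\rho)^d,\qquad T_\rho(z)=\{[x,t]\mid x\in I_\rho(z),\ 0<t<\rho\};
\]
the center is omitted when $z=0$. A function $u\in H^1(T_\rho(z))$ is a \emph{Neumann solution} in $T_\rho(z)$ if $\int\nabla u\cdot\nabla\varphi=0$ for every $\varphi\in H^1(T_\rho(z))$ that vanishes outside $T_\sigma(z)$ for some $\sigma<\rho$. For $b\ge0$ we say that ${\rm N}(r,b)$ holds if there is a constant $M$ such that
\begin{equation}\label{N}
\|\nabla u(t)\|_{L^r(I_\rho(z))}\le M\rho^{\frac dr-1}\Big(\frac\rho t\Big)^b\sup_{T_{2\rho}(z)}|u|,\qquad 0<t\le\rho,
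\end{equation}
for all $z,\rho$ and all Neumann solutions $u$ in $T_{2\rho}(z)$. Put
\[
\beta_\Omega(r)=\inf\{b\ge0\mid {\rm N}(r,b)\text{ holds}\}.
\]

\begin{thm}\label{thm.criterion}
Let $\Omega$ be as in \eqref{domain}. Then $Y^{q,r}(\Omega)$ admits a consistent Helmholtz decomposition if and only if
\begin{equation}\label{criterion}
\beta_\Omega(r)<\frac1q<1-\beta_\Omega(r').
\end{equation}
If in addition $\eta\in C^1(\R^d)$, a Helmholtz decomposition of $Y^{q,r}(\Omega)$ is automatically consistent.
\end{thm}

\begin{rem}{\rm
(i) Let $d\ge2$. In the coordinates $(1/q,1/r)$ the region \eqref{range} is the parallelogram with vertices $(0,\frac12)$, $(1,0)$, $(1,\frac12)$, $(0,1)$, including its two slanted sides. Every $r\in(1,\infty)$ occurs in it. Interpolation between the line $r=2$ of \cite{MM} and the classical segment $3/2\le q=r\le3$ reaches only one third of its area, and no $r$ outside $[3/2,3]$.

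(ii) By H\"older's inequality $\beta_\Omega$ is a convex function of $1/r$. Hence \eqref{criterion} defines an open convex subset of $(0,1)^2$. It is the whole square when $\eta$ is convex; see Corollary \ref{cor.convex}.
}\end{rem}

Apart from \cite{MM}, the closest earlier results concern the Neumann problem in the Besov scale $B^\theta_{p,p}$ and in $L^p$ spaces weighted by a power of the distance to the boundary. They are due to Fabes, Mendez and Mitrea \cite{FMM} and, for graph domains, to Barton and Mayboroda \cite{BM}. Those norms have the same exponent in $x$ and $t$, but they suggest the first range in \eqref{range}: with $p=r$ and $\theta=1-1/q$, it is the part of the well-posedness hexagons that is common to all Lipschitz domains. The principle that a global gradient estimate is equivalent to an estimate for local solutions is due to Shen \cite{Sh1,Sh2}, who treats $L^p$ and weighted $L^2$ bounds for the Dirichlet problem; see Geng \cite{Ge} for the Neumann problem. In the plane we use conformal mapping, in the tradition of Kenig \cite{Ke}; see \cite{BC} for recent work on boundary data. For $q=r$ the thresholds in \eqref{range.plane} are those of Bogovski\u{\i}'s example.

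We use neither layer potentials nor the operator factorization on which \cite{MM} is based. We subtract from $Q$ the projection of the whole space, and estimate the action of the remainder from one slice to another by means of \eqref{N}. The strict inequalities in \eqref{criterion} come from a hole-filling argument.

Section \ref{sec.local} contains the estimates of $\beta_\Omega$. The three theorems are proved in Section \ref{sec.HD}, which ends with an answer to the question on the Stokes semigroup raised in \cite{MM}. Three auxiliary lemmas are proved in the appendix.

\section{Local estimates for the Neumann problem}\label{sec.local}

The map $(x,t)\mapsto[x,t]$ is bi-Lipschitz on $\R^n$ and preserves measure. Translations and dilations of $\Omega$ do not change $L$ or the constants in \eqref{HD} and \eqref{N}. We use this freely to normalize $z=0$ and $\rho=1$.

If $u$ is a Neumann solution, then $u([x,|t|])$ solves a uniformly elliptic equation of divergence form in a cube, with ellipticity constants depending only on $L$. We apply Caccioppoli's inequality, the local boundedness and H\"older estimates of De Giorgi and Moser \cite[Chapter 4]{HL}, Poincar\'e's inequality, and the interior gradient estimate for harmonic functions. They give $\alpha\in(0,1)$ and $C$, depending only on $d$ and $L$, with the following properties. If $u$ is a Neumann solution in $T_2$ with $|u|\le1$, then
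\begin{equation}\label{DG}
\|\nabla u\|_{L^2(T_{7/4})}\le C,\qquad |\nabla u([x,t])|\le Ct^{\alpha-1}\quad\text{in }T_{7/4}.
\end{equation}
If $u$ is a Neumann solution in $T_{4\rho}(z)$, then
\begin{equation}\label{osc}
\mathop{\rm osc}_{T_{2\rho}(z)}u\le C\rho^{-d}\int_{T_{4\rho}(z)}|\nabla u|.
\end{equation}

Set $\kappa=1/(4+4L)$. Every point $[y,s]$ of the ball with center $[x,t]$ and radius $\kappa t$ satisfies $|y-x|<t/4$ and $|s-t|<t/4$. The mean value property and Minkowski's inequality therefore give
\begin{equation}\label{mean}
\|\nabla u(t)\|_{L^r(I_\sigma(z))}\le\frac Ct\int_{3t/4}^{5t/4}\|\nabla u(s)\|_{L^r(I_{\sigma+t/4}(z))}\dd s
\end{equation}
whenever $u$ is harmonic in the region appearing on the right. Next, if $T=T_\rho(z)$ and $\varphi_T$ is the mean of $\varphi\in W^{1,1}(T)$, then \cite[Lemma 7.16]{GT}, applied in the coordinates $(x,t)$, gives
\begin{equation}\label{potential}
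|\varphi(X)-\varphi_T|\le C\int_T|X-Z|^{-d}|\nabla\varphi(Z)|\dd Z\qquad\text{for a.e. }X\in T.
\end{equation}
Finally, we fix a Lipschitz function $\zeta:\R^n\to[0,1]$ with $\zeta=1$ in $T_{3/2}$, $\zeta=0$ in $\Omega\setminus T_{7/4}$, and $|\nabla\zeta|\le C(d,L)$.

\begin{prop}\label{prop.local}
The condition ${\rm N}(r,b)$ holds with $b=(1-\alpha)(1-2/r)_+$ and $M=M(d,L)$.
\end{prop}

\begin{proof}
Let $u$ be a Neumann solution in $T_2$ with $|u|\le1$. By H\"older's inequality and the pointwise bound in \eqref{DG}, it suffices to prove
\begin{equation}\label{rellich}
\|\nabla u(t)\|_{L^2(I_1)}\le C,\qquad 0<t\le1 .
\end{equation}
This is an estimate of Rellich type, which we derive by the local translation method of Savar\'e \cite{Sa}. Let $\Theta(X)=X+\tau\zeta(X)e_n$, where $0<\tau\le\tau_0(d,L)$ is small. Then $\Theta$ is bi-Lipschitz and $|D\Theta-{\rm Id}|\le C\tau$. It is increasing on vertical lines, so it maps $T_{7/4}$ into $T_{7/4}\setminus U_\tau$, where $U_\tau=\{[x,t]\mid x\in I_{3/2},\ 0<t<\tau\}$. Since $u\circ\Theta-u$ is an admissible test function,
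\[
\int_{T_{7/4}}|\nabla u|^2\le\int_{T_{7/4}}|\nabla(u\circ\Theta)|^2\le(1+C\tau)\int_{T_{7/4}\setminus U_\tau}|\nabla u|^2 .
\]
Hence $\int_{U_\tau}|\nabla u|^2\le C\tau$ by \eqref{DG}. Now \eqref{mean} gives \eqref{rellich} for $5t/4\le\tau_0$, and \eqref{DG} covers the remaining $t$.
\end{proof}

\begin{prop}\label{prop.plane}
Let $d=1$, $L>0$ and $\lambda=\pi/(\pi+2\arctan L)$. Then ${\rm N}(r,b)$ holds for every $b>(1-\lambda-1/r)_+$, with $M=M(L,r,b)$.
\end{prop}

\begin{proof}
We may assume $b<1-1/r$. We shall find $\varepsilon=\varepsilon(L)>0$ such that every Neumann solution $u$ in $T_1(z)$ with $|u|\le1$ satisfies
\begin{equation}\label{weighted}
\int_{T_\varepsilon(z)}|\nabla u|^r\,t^{br-1}\le C .
\end{equation}
Then \eqref{mean} gives $\|\nabla u(t)\|_{L^r(I_{\varepsilon/2}(z))}\le Ct^{-b}$ for $t\le\varepsilon/2$. The proposition follows by covering $I_1$ with such intervals and using \eqref{DG} for $t>\varepsilon/2$.

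Assume $z=0$ and $\eta(0)=0$. Let $\Psi$ be a conformal map of the upper half-plane onto $\Omega$ with $\Psi(0)=0$, $\Psi(\infty)=\infty$ and $|\Psi(i)|=1$. It is classical that $|\arg\Psi'|\le\arctan L$. Indeed, if $e\ne0$ and ${\rm Im}\,e\ge L|{\rm Re}\,e|$, then $\Psi^{-1}(\Psi+e)$ is a self-map of the half-plane whose iterates tend to $\infty$. By the Denjoy--Wolff theorem it does not decrease imaginary parts. Differentiating in the direction $e$ gives ${\rm Im}(e/\Psi')\ge0$ for all such $e$, which is the claim.

Put $\gamma=\frac2\pi\arctan L\in(0,1)$, so that $\lambda=1/(1+\gamma)$, and let $h=(\Psi')^{-1/\gamma}$. Then $|\arg h|\le\pi/2$, and the Schwarz--Pick lemma yields
\[
|h(\xi+iy)/h(i)|^{\pm1}\le(1+\xi^2+y^2)/y .
\]
In particular $1\le\int_0^1|\Psi'(iy)|\dd y\le C|h(i)|^{-\gamma}$, so that $|h(i)|\le C$. For $0\le\mu<1$ the harmonic function ${\rm Re}\,h^\mu$ is at least $\cos(\pi\mu/2)|h|^\mu$. Being positive, it dominates at the point $i(1+y)$ the Poisson integral of its values on $\R+iy$. Thus
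\begin{equation}\label{h}
\sup_{|\xi|<1}|h(\xi+iy)|\le \frac Cy,\qquad\int_{-1}^1|h(\xi+iy)|^\mu\dd\xi\le C_\mu,\qquad 0<y<1 .
\end{equation}

Using the reflection $[x,t]\mapsto[x,-t]$, we extend $\Psi$ to a $K(L)$-quasiconformal homeomorphism of the plane. Such maps with $\Psi(0)=0$ and $|\Psi(i)|=1$ form a compact family of homeomorphisms \cite[Chapter II]{LV}. Hence there are $\sigma,\varepsilon\in(0,1/2)$, depending only on $L$, such that $\Psi(B^+_{2\sigma})\subset T_{1/2}$ and $T_\varepsilon\subset\Psi(B_\sigma^+)$. Here $B^+_\sigma$ is the upper half-disc of radius $\sigma$ about $0$.

By conformal invariance of the Dirichlet form, the even extension of $u\circ\Psi$ is harmonic in the disc of radius $2\sigma$. So $|\nabla u|\circ\Psi\le C|\Psi'|^{-1}$ in $B_\sigma^+$. By Koebe's theorem the height of $\Psi(\xi+iy)$ is comparable to $y|\Psi'(\xi+iy)|$. The integral in \eqref{weighted} is therefore at most
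\[
C\int_{B_\sigma^+}|h|^k\,y^{br-1}\dd\xi\dd y,\qquad k=\gamma(r-1-br)>0 .
\]
The inequality $b>1-\lambda-1/r$ is equivalent to $k-br<1$. Since also $b>0$, we can choose $\mu\in[0,1)$ with $k-br<\mu\le k$. By \eqref{h} the last integral is at most $C\int_0^1y^{br-1-k+\mu}\dd y<\infty$.
\end{proof}

\section{Helmholtz decomposition in $Y^{q,r}(\Omega)$}\label{sec.HD}

We write $\langle f,g\rangle=\int_\Omega f\cdot g$. Let $Sf$ be the restriction to $\Omega$ of $\nabla\Delta^{-1}{\rm div}$, taken in $\R^n$ and applied to the zero extension of $f$. The next three lemmas are proved in the appendix.

\begin{lem}\label{lem.dual}
{\rm (i)} The spaces $Y_\sigma^{q,r}$ and $Y_G^{q',r'}$ are the annihilators of each other. If $Y^{q,r}$ admits the Helmholtz decomposition, so does $Y^{q',r'}$.

{\rm (ii)} Gradients of Lipschitz functions with bounded support in $\overline\Omega$ are dense in $Y_G^{q,r}$.

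{\rm (iii)} The space $Y^{q,r}$ admits a consistent Helmholtz decomposition if and only if $\|Qf\|_{q,r}\le C\|f\|_{q,r}$ for all $f\in C_0^\infty(\Omega)^n$. In that case \eqref{HD} holds with constant $1+2C$, and the decomposition of $Y^{q',r'}$ is also consistent.
\end{lem}

\begin{lem}\label{lem.S}
We have $\|Sf\|_{q,r}\le C(d,q,r,L)\|f\|_{q,r}$ for $f\in C_0^\infty(\Omega)^n$.
\end{lem}

\begin{lem}\label{lem.limit}
Let $\|\nabla\eta_k\|_{L^\infty}\le L$ and $\nabla\eta_k\to\nabla\eta$ a.e. Suppose that the spaces $Y^{q,r}$ associated with $\eta_k$ admit consistent Helmholtz decompositions with a common constant. Then $Y^{q,r}(\Omega)$ admits a consistent Helmholtz decomposition.
\end{lem}

\subsection{Sufficient condition for the decomposition}

\begin{prop}\label{prop.suff}
Assume ${\rm N}(r,a)$ and ${\rm N}(r',b)$ with constant $M$, where $0\le a<1/q$ and $0\le b<1/q'$. Then $Y^{q,r}$ admits a consistent Helmholtz decomposition, with a constant depending only on $d,q,r,L,a,b,M$.
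\end{prop}

The operator $R=Q-S$ is bounded and self-adjoint in $L^2$. For $f\in L^2$ the field $Rf$ is a divergence-free gradient in $\Omega$, so its components are harmonic. Fix a smooth radial function $\phi$ with integral one and compact support in the unit ball. For $X=[x,t]\in\Omega$ put $\phi_X=(\kappa t)^{-n}\phi((\cdot-X)/(\kappa t))$. Using the mean value property twice, we get
\[
(Rf)_i(X)=\langle f,R(\phi_Xe_i)\rangle=\sum_{j=1}^n\int_\Omega\langle R(\phi_Ze_j),\phi_Xe_i\rangle f_j(Z)\dd Z .
\]
For bounded and compactly supported $g:\R^d\to\R^n$ define $E_sg=\int_{\R^d}\phi_{[y,s]}\,g(y)\dd y$. Then Fubini's theorem gives
\begin{equation}\label{rep}
\langle Rf,F\rangle=\int_0^\infty\!\!\int_0^\infty\big\langle RE_s(f(s)),E_t(F(t))\big\rangle\dd s\dd t,\qquad f,F\in C_0^\infty(\Omega)^n .
\end{equation}

\begin{lem}\label{lem.kernel}
Under the assumptions of Proposition \ref{prop.suff}, for bounded and compactly supported $g,h$ and all $s,t>0$,
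\begin{equation}\label{kernel}
|\langle RE_sg,E_th\rangle|\le C(t+s)^{a+b-1}t^{-a}s^{-b}\|g\|_{L^r}\|h\|_{L^{r'}} .
\end{equation}
\end{lem}

\begin{proof}
The statement is symmetric under the exchange of $(t,r,a,h)$ and $(s,r',b,g)$. So we assume $t\le s$, and must prove the bound $Cs^{-1}(s/t)^a\|g\|_{L^r}\|h\|_{L^{r'}}$.

For $Z=[y,s]$ we have $|S(\phi_Ze_j)(X)|\le C(s+|X-Z|)^{-n}$ by scaling. Therefore
\[
|\langle SE_sg,E_th\rangle|\le C\iint\frac{|g(y)||h(x)|}{(s+|x-y|)^{n}}\dd x\dd y\le Cs^{-1}\|g\|_{L^r}\|h\|_{L^{r'}},
\]
and it remains to treat $Q$.

\smallskip\noindent{\it Step 1: Separated supports.}
Let $t\le\rho$, let $h$ be supported in $I_\rho(z)$, and let $f\in L^2$ vanish in $T_{4\rho}(z)$. Then $Qf=\nabla u$, where $u$ is a Neumann solution in $T_{4\rho}(z)$. The mean value property gives $\langle Qf,E_th\rangle=\int\nabla u(t)\cdot h\dd x$. We subtract a constant from $u$ and apply \eqref{N} and \eqref{osc} to obtain
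\begin{equation}\label{one}
|\langle Qf,E_th\rangle|\le C\rho^{\frac dr-\frac n2}(\rho/t)^a\|Qf\|_{L^2(T_{4\rho}(z))}\|h\|_{L^{r'}} .
\end{equation}
Let now $s\le\rho$ and let $g$ be supported in $I_\rho(\tilde z)$. The analogue of \eqref{one} for $(s,r',b,g)$ and the self-adjointness of $Q$ give
\[
\|QE_sg\|_{L^2(\Omega\setminus T_{4\rho}(\tilde z))}\le C\rho^{\frac d{r'}-\frac n2}(\rho/s)^b\|g\|_{L^r}.
\]
The field $E_sg$ is supported in $T_{2\rho}(\tilde z)$. If $|z-\tilde z|_\infty\ge8\rho$, we can thus take $f=E_sg$ in \eqref{one}, and find
\begin{equation}\label{far}
|\langle QE_sg,E_th\rangle|\le C\rho^{-1}(\rho/t)^a(\rho/s)^b\|g\|_{L^r}\|h\|_{L^{r'}} .
\end{equation}

\smallskip\noindent{\it Step 2: Supports of size $s$.}
Let each of $g,h$ be supported in some cube of side $s$. We claim that \eqref{far} holds with $\rho=s$. We have
\[
\|E_sg\|_{L^2}\le Cs^{-\frac n2}\|g\|_{L^1}\le Cs^{\frac d{r'}-\frac n2}\|g\|_{L^r}.
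\]
If $t\ge s/8$, then likewise $\|E_th\|_{L^2}\le Cs^{d/r-n/2}\|h\|_{L^{r'}}$, and the claim follows. If $t<s/8$, note that $E_sg$ vanishes at heights below $3s/4$. We split $h$ into boundedly many pieces and apply \eqref{one} to each, with $\rho=s/8$ and $f=E_sg$.

\smallskip\noindent{\it Step 3: Summation.}
Take nested dyadic grids in $\R^d$ with sides $\rho_k=2^ks$, $k\ge0$. Call two cubes of generation $k$ close if their centers satisfy $|z-\tilde z|_\infty<8\rho_k$. The parents of close cubes are close. Hence $\R^d\times\R^d$ is partitioned by the close pairs of generation $0$, together with the pairs of any generation that are not close but have close parents. Each cube occurs in at most $C(d)$ of these pairs. We apply Steps 1 and 2 to the restrictions of $g$ and $h$ to the cubes of each pair, and use H\"older's inequality within each generation. This gives
\[
|\langle QE_sg,E_th\rangle|\le C\sum_{k\ge0}\rho_k^{a+b-1}\,t^{-a}s^{-b}\|g\|_{L^r}\|h\|_{L^{r'}} .
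\]
Since $a+b<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.suff}]
By \eqref{rep}, \eqref{kernel}, the substitution $s=\tau t$ and H\"older's inequality in $t$,
\[
|\langle Rf,F\rangle|\le C\|f\|_{q,r}\|F\|_{q',r'}\int_0^\infty(1+\tau)^{a+b-1}\tau^{-b-\frac1q}\dd\tau .
\]
The integral converges at $0$ because $b<1/q'$, and at infinity because $a<1/q$. Lemmas \ref{lem.S} and \ref{lem.dual}\,(iii) finish the proof.
\end{proof}

\subsection{Necessary condition and proof of Theorem \ref{thm.criterion}}

\begin{prop}\label{prop.nec}
Suppose that $Y^{q,r}$ admits the Helmholtz decomposition, and that either the decomposition is consistent or $\eta\in C^1(\R^d)$. Then $\beta_\Omega(r)<1/q$.
\end{prop}

\begin{proof}
Constants below depend only on $d,q,r,L$ and the constant in \eqref{HD}, so every estimate may be translated and dilated. Let $u$ be a Neumann solution in $T_2$ with $|u|\le1$.

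\smallskip\noindent{\it Step 1: Localization.} We show that $w=\zeta u$ satisfies
\begin{equation}\label{loc}
\|\nabla w\|_{q,r}\le C .
\end{equation}
Let $\varphi$ be Lipschitz with bounded support. Testing the equation with $\zeta(\varphi-\varphi_{T_2})$ gives
\[
\langle\nabla w,\nabla\varphi\rangle=\int_{T_2}u\nabla\zeta\cdot\nabla\varphi-\int_{T_2}(\varphi-\varphi_{T_2})\nabla u\cdot\nabla\zeta .
\]
By \eqref{DG}, uniformly in $Z=[y,s]\in T_2$,
\[
\int_{T_2}\frac{|\nabla u\cdot\nabla\zeta|(X)}{|X-Z|^{d}}\dd X\le C\int_0^2t^{\alpha-1}\big(1+\big|\log|t-s|\big|\big)\dd t\le C .
\]
Thus \eqref{potential} yields $|\langle\nabla w,\nabla\varphi\rangle|\le C\|\nabla\varphi\|_{L^1(T_2)}$. By the Hahn--Banach theorem there is a field $F$, with $|F|\le C$ in $T_2$ and $F=0$ elsewhere, such that
\begin{equation}\label{wF}
\langle\nabla w,\nabla\varphi\rangle=\langle F,\nabla\varphi\rangle
\end{equation}
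for all these $\varphi$. To get \eqref{loc} it suffices to show that $\nabla w$ is the gradient part of $F$ in $Y^{q,r}$. Lemma \ref{lem.dual}\,(ii) with $q=r=2$ gives $\nabla w=QF$, which settles the consistent case.

If $\eta\in C^1$, choose a bounded $C^1$ domain $D$ with $T_2\subset D\subset\Omega$. For every $p\in[2,\infty)$, the weak Neumann problem in $D$ with datum $F\in L^p(D)^n$ has a solution in $W^{1,p}(D)$ \cite{SS}. By \eqref{wF} and uniqueness in $H^1(D)$, its gradient is $\nabla w$. As $w$ has bounded support, it follows that $\nabla w\in Y_G^{q,r}$; only this qualitative fact is used. Now \eqref{wF} and Lemma \ref{lem.dual}\,(i), (ii) give $F-\nabla w\in Y_\sigma^{q,r}$, as required.

\smallskip\noindent{\it Step 2: Summation over small boxes.} Let $m=\max\{q,r\}$. By \eqref{loc} and \eqref{mean}, the function $t^{1/q}\|\nabla u(t)\|_{L^r(I_{5/4})}$ has norm at most $C$ both in $L^q((0,1),{\rm d}t/t)$ and in $L^\infty(0,1)$. Hence
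\begin{equation}\label{m}
\int_0^1\big(t^{1/q}\|\nabla u(t)\|_{L^r(I_{5/4})}\big)^m\frac{{\rm d}t}t\le C .
\end{equation}
We rescale this estimate and combine it with \eqref{osc} and H\"older's inequality in $x$. Whenever $T_{4\rho}(z)\subset T_2$, we obtain
\begin{equation}\label{box}
\Big(\int_0^\rho\big(t^{1/q}\|\nabla u(t)\|_{L^r(I_\rho(z))}\big)^m\frac{{\rm d}t}t\Big)^{1/m}\le C\rho^{-1/q'}\int_0^{4\rho}\|\nabla u(t)\|_{L^r(I_{4\rho}(z))}\dd t .
\end{equation}
For $0<\rho\le1/8$ set
\[
j_\rho(t)=t^{1/q}\|\nabla u(t)\|_{L^r(I_{1+2\rho})},\qquad J(\rho)=\int_0^\rho j_\rho(t)^m\frac{{\rm d}t}t .
\]
Then $J$ is nondecreasing, and $J(1/8)\le C$ by \eqref{m}. Let $\rho\le1/32$. Up to a null set, cover $I_{1+2\rho}$ by disjoint cubes $I_\rho(z_i)$ that meet it. The cubes $I_{4\rho}(z_i)$ lie in $I_{1+8\rho}$ and have bounded overlap. We take the $\ell^r$ norm in $i$ of \eqref{box}. Since $1\le r\le m$, Minkowski's inequality applies on both sides and gives
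\begin{equation}\label{sum}
J(\rho)^{1/m}\le C\int_0^{4\rho}(t/\rho)^{1/q'}j_{4\rho}(t)\frac{{\rm d}t}t .
\end{equation}

\smallskip\noindent{\it Step 3: Improvement of the exponent.} We use Widman's hole-filling device. Split the integral in \eqref{sum} at $\delta\rho$, where $0<\delta<1$, and apply H\"older's inequality to both parts. Since $j_{\delta\rho}\le j_{4\rho}$, we get
\[
J(\delta\rho)\le J(\rho)\le C_1\delta^{m/q'}J(4\rho)+C_1\big(J(4\rho)-J(\delta\rho)\big),
\]
with $C_1$ independent of $\delta$. Fix $\delta$ so that $C_1\delta^{m/q'}\le1/2$. Then
\[
J(\delta\rho)\le\frac{C_1+1/2}{C_1+1}\,J(4\rho),\qquad 0<\rho\le\frac1{32}.
\]
Iteration gives $J(\rho)^{1/m}\le C\rho^\varepsilon$ for some $\varepsilon\in(0,1/q)$. By \eqref{mean},
\[
t^{1/q}\|\nabla u(t)\|_{L^r(I_1)}\le CJ(2t)^{1/m}\le Ct^\varepsilon,\qquad 0<t\le1/16 .
\]
Together with \eqref{DG} for larger $t$, this proves ${\rm N}(r,1/q-\varepsilon)$.
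\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
Condition \eqref{criterion} says that $\beta_\Omega(r)<1/q$ and $\beta_\Omega(r')<1/q'$. By Proposition \ref{prop.suff} it yields a consistent decomposition. Conversely, suppose that the decomposition holds, and that it is consistent or $\eta\in C^1$. By Lemma \ref{lem.dual} we can apply Proposition \ref{prop.nec} to both $(q,r)$ and $(q',r')$, which gives \eqref{criterion}. The last assertion of the theorem follows because the decomposition is unique.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.plane}}

The counterexamples are rounded cones, as in \cite{Bo}. Let $\psi\ge0$ be a standard mollifier on $\R^d$.

\begin{lem}\label{lem.cone}
Let $\eta_0$ be Lipschitz, positively homogeneous of degree one, and dependent only on $x_1,\dots,x_k$, where $1\le k\le d$. Suppose that on the corresponding domain $\Omega_0$ there is a nonconstant function $u$ of $(x_1,\dots,x_k,x_n)$ which is homogeneous of degree $\lambda>0$ and is a Neumann solution in every $T_\rho$. Let $\eta=\eta_0*\psi$. If $Y^{q,r}(\Omega)$ admits the Helmholtz decomposition, then
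\begin{equation}\label{cone}
1-\lambda<\frac1q+\frac kr<k+\lambda .
\end{equation}
\end{lem}

\begin{proof}
Since $\eta$ is smooth, the decomposition is consistent by Theorem \ref{thm.criterion}. By dilation the same is true, with the same constant, for the functions $\varepsilon\eta(\cdot/\varepsilon)$. These are the mollifications of $\eta_0$ at scale $\varepsilon$. Lemma \ref{lem.limit} and Theorem \ref{thm.criterion} show that $\Omega_0$ satisfies \eqref{criterion}.

On $\Omega_0$ we have $\nabla u([x,t])=t^{\lambda-1}\nabla u([x/t,1])$, and in particular the slice $\nabla u(1)$ is not zero. Hence $\|\nabla u(t)\|_{L^r(I_1)}\ge ct^{\lambda-1+k/r}$ for small $t$. As $u$ is bounded in $T_2$ by \eqref{osc}, we get $\beta_{\Omega_0}(r)\ge1-\lambda-k/r$. The same holds with $r'$ in place of $r$, and \eqref{cone} follows from \eqref{criterion}.
\end{proof}

Note that $\eta_0*\psi$ has bounded derivatives of every positive order, and that its Lipschitz constant does not exceed that of $\eta_0$.

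\begin{proof}[Proof of Theorem \ref{thm.plane}]
Let $\lambda=\pi/(\pi+2\arctan L)$. Condition \eqref{range.plane} means that $(1-\lambda-1/r)_+<1/q$ and $(1-\lambda-1/r')_+<1/q'$. Propositions \ref{prop.plane} and \ref{prop.suff} then give a consistent decomposition, with a constant depending only on $q,r,L$.

Conversely, take $\eta_0(x)=-L|x|$. Then $\Omega_0$ is a sector of opening $\pi/\lambda$. In polar coordinates, with the angle $\theta$ measured from one of its sides, $u=|X|^\lambda\cos\lambda\theta$ is a Neumann solution. For $k=1$, \eqref{cone} is exactly \eqref{range.plane}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The case $d=1$ follows from the preceding proof, since $\pi/(\pi+2\arctan L)$ decreases strictly to $1/2$ as $L\to\infty$. Let $d\ge2$. Then \eqref{range} says that $1-2/r\le1/q$ and $1-2/r'\le1/q'$. Since $\alpha>0$, this implies
\[
(1-\alpha)(1-2/r)_+<1/q,\qquad(1-\alpha)(1-2/r')_+<1/q' .
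\]
Propositions \ref{prop.local} and \ref{prop.suff} give the positive part of the theorem.

For the negative part it suffices to meet the hypotheses of Lemma \ref{lem.cone} with $k=2$ and arbitrarily small $\lambda$. Let $\eta_0(x)=\ell(|x_2|-|x_1|)$ with $\ell>2$, and set
\[
\Sigma=\{(x_1,x_2,x_n)\in\mathbb S^2\mid x_n>\ell(|x_2|-|x_1|)\}.
\]
This is a bi-Lipschitz image of a hemisphere. Hence the Neumann Laplacian on $\Sigma$ has discrete spectrum, and its kernel consists of the constants. Let $\mu$ be its first positive eigenvalue and $v$ a corresponding eigenfunction. Define $\lambda>0$ by $\lambda(\lambda+1)=\mu$. Integration in polar coordinates shows that $u=|\xi|^\lambda v(\xi/|\xi|)$, with $\xi=(x_1,x_2,x_n)$, is a Neumann solution in every $T_\rho$.

It remains to show that $\mu\to0$ as $\ell\to\infty$. Let $\theta$ be the spherical distance to $(0,0,1)$. On $\overline\Sigma\cap\{x_1=0\}$ we have $\theta\le1/\ell$. Therefore
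\[
g={\rm sgn}(x_1)\min\Big\{1,\frac{\log_+(\ell\theta/2)}{\log(\ell/2)}\Big\}
\]
belongs to $H^1(\Sigma)$. It has mean zero by symmetry, and $\int_\Sigma|\nabla g|^2\le2\pi/\log(\ell/2)$. Moreover $|g|=1$ on the subset $\{|x_2|<|x_1|,\ 1<\theta<\pi/2\}$ of $\Sigma$, which does not depend on $\ell$. Thus $\mu\le C/\log(\ell/2)$ with an absolute constant $C$.
\end{proof}

The same method gives a mixed-norm version of the theorem of Geng and Shen \cite{GS}.

\begin{cor}\label{cor.convex}
If $\eta$ is Lipschitz and convex, then $Y^{q,r}(\Omega)$ admits a consistent Helmholtz decomposition for all $1<q,r<\infty$.
\end{cor}

\begin{proof}
Suppose first that $\eta$ is smooth, and let $u$ be a Neumann solution in $T_2$ with $|u|\le1$. Then $v=|\nabla u|^2$ is subharmonic and smooth up to $\partial\Omega$. Differentiating the boundary condition along the tangent field $\nabla u$ gives the classical identity $\partial_\nu v=-2\,{\rm II}(\nabla u,\nabla u)\le0$. Here $\nu$ is the outer normal and ${\rm II}\ge0$ is the second fundamental form. So $v([x,|t|])$ is a subsolution of the reflected equation of Section \ref{sec.local}. Local boundedness and \eqref{DG} give $\sup_{T_1}v\le C(d,L)$. Hence ${\rm N}(r,0)$ holds for all $r$ with $M=M(d,L)$, and Proposition \ref{prop.suff} applies. The general case follows by mollification and Lemma \ref{lem.limit}.
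\end{proof}

\subsection{Concluding remarks}

Two questions are left open. For $d\ge2$ and fixed $L$ we have no closed formula for $\sup_\Omega\beta_\Omega(r)$, which would give the counterpart of Theorem \ref{thm.plane}. Also, when $\eta$ is not $C^1$, Theorem \ref{thm.criterion} does not classify inconsistent decompositions.

At the end of \cite{MM} it is suggested that the Stokes semigroup should be analytic in $Y^{q,2}$ if the boundary is smooth enough. We show that this holds for every Lipschitz graph. For resolvent estimates in $L^p$ on bounded Lipschitz domains, see \cite{Sh3,Sh4}. From now on fields are complex valued. Let $V$ be the closure of $C_{0,\sigma}^\infty(\Omega)$ in $H^1$. The Stokes operator $A$ is the self-adjoint operator in $L^2_\sigma=Y^{2,2}_\sigma$ associated with the form $\int_\Omega\nabla u:\nabla\overline v$ on $V$.

\begin{thm}\label{thm.stokes}
Let $\Omega$ be as in \eqref{domain}, $1<q<\infty$ and $0<\theta<\pi$. For $f\in L^2_\sigma\cap Y^{q,2}$ and $\lambda\ne0$ with $|\arg\lambda|\le\theta$,
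\begin{equation}\label{res}
|\lambda|\,\|(\lambda+A)^{-1}f\|_{q,2}\le C(d,q,L,\theta)\|f\|_{q,2}.
\end{equation}
Consequently $e^{-\tau A}$ extends to a strongly continuous bounded analytic semigroup in $Y_\sigma^{q,2}$.
\end{thm}

\begin{proof}
By dilation we may assume $|\lambda|=1$. Let first $q\ge2$. For a field $U$ with $d$ components put $\mathcal DU=(\partial_nU,-{\rm div}_xU)$, which is solenoidal. Extend $f$ by zero and set $U(x,x_n)=\int_{-\infty}^{x_n}(f_1,\dots,f_d)(x,s)\dd s$. Then $U=0$ outside $\Omega$, and
\[
\|U(t)\|_{L^2}\le\min\{t^{1/q'}\|f\|_{q,2},\ t^{1/2}\|f\|_{L^2}\},\qquad t>0 .
\]
Moreover $\mathcal DU=f$. This is clear for $f\in C^\infty_{0,\sigma}$, and follows in general by approximation in $L^2$.

The kernel $G$ of $(\lambda-\Delta)^{-1}$ in $\R^n$ satisfies $|G|+|\nabla G|\le C|X|^{-d}e^{-c|X|}$. By Young's inequality in $x$,
\[
\|(G*F)(t)\|_{L^2}+\|(\nabla G*F)(t)\|_{L^2}\le C\int_\R\big(1+\big|\log|t-s|\big|\big)e^{-c|t-s|}\|F(s)\|_{L^2}\dd s .
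\]
Let $W=G*U$. Then $\mathcal DW=G*f\in H^2(\R^n)$ and $\|\mathcal DW\|_{q,2}\le C\|f\|_{q,2}$. The quantity $\|W(t)\|_{L^2}+\|\nabla W(t)\|_{L^2}$ is at most $C\|f\|_{q,2}$ for $0<t<3$, and at most $C(1+t)^{1/2}\|f\|_{L^2}$ for all $t>0$.

By mollifying the indicator of $\{t>2\}$, choose $\chi\in C^\infty(\R^n)$ with $\chi=0$ for $t\le1$, $\chi=1$ for $t\ge3$, and $\|\chi\|_{C^2}\le C$. Put $v=\mathcal D(\chi W)$. Then $\|v\|_{q,2}\le C\|f\|_{q,2}$. Also $v\in V$. Indeed, let $\vartheta\in C_0^\infty(\R^n)$ equal one near the origin. The fields $\mathcal D(\vartheta(\cdot/\rho)\chi W)$ are solenoidal and compactly supported in $\Omega$. They are bounded in $H^1$ as $\rho\to\infty$, by the bound $C(1+t)^{1/2}$ above. So they lie in $V$ and converge weakly to $v$.

A direct computation gives
\[
(\lambda-\Delta)v=f-\mathcal DH,\qquad H=(1-\chi)U+2(\nabla\chi\cdot\nabla)W+(\Delta\chi)W .
\]
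The field $H$ is supported in $\{0\le t\le3\}$, so $\|H\|_{L^2}\le C\|f\|_{q,2}$. The difference $w=(\lambda+A)^{-1}f-v\in V$ solves the weak resolvent problem with right-hand side $\mathcal DH$. Testing with $w$ gives $\|w\|_{H^1}\le C\|H\|_{L^2}$. Since $H^1(\R_+;L^2)\subset L^q(\R_+;L^2)$ for $q\ge2$, we obtain \eqref{res}.

Let now $q<2$ and $g\in C_0^\infty(\Omega)^n$. Then $\langle(\lambda+A)^{-1}f,g\rangle=\langle f,(\lambda+A)^{-1}(g-Qg)\rangle$, the pairing being bilinear. Theorem \ref{thm.main} gives $\|g-Qg\|_{q',2}\le C\|g\|_{q',2}$, so \eqref{res} follows from the case $q'>2$.

Finally, $L^2_\sigma\cap Y^{q,2}$ is a dense subspace of $Y^{q,2}_\sigma$ by consistency. By \eqref{res} and Cauchy's formula, $e^{-\tau A}$ extends to a semigroup on $Y_\sigma^{q,2}$ that is bounded and holomorphic in every sector $|\arg\tau|<\theta_0<\pi/2$. It is weakly continuous at $\tau=0$ by density, and hence strongly continuous.
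\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.dual}}

(i) The space $Y^{q,r}$ is reflexive with dual $Y^{q',r'}$. A locally integrable field annihilates $C^\infty_{0,\sigma}(\Omega)$ if and only if it is the gradient of a function in $W^{1,1}_{loc}(\Omega)$ \cite[Lemma III.1.1]{Ga}. Thus $(Y_\sigma^{q,r})^\perp=Y_G^{q',r'}$, and the reverse relation holds because $Y_\sigma^{q,r}$ is closed. The annihilators of two complementary closed subspaces are complementary, which gives the second statement.

(ii) Passing to the coordinates $(x,t)$, we may assume $\eta=0$. Let $\nabla p\in Y_G^{q,r}$, so that $p\in W^{1,1}(T_\rho)$ for all $\rho$. By \eqref{potential} and Minkowski's inequality,
\[
\|1_{T_{2\rho}}(p-p_{T_{2\rho}})\|_{q,r}\le C\rho\|\nabla p\|_{q,r}.
\]
The gradients of $p_\rho=\zeta(\cdot/\rho)(p-p_{T_{2\rho}})$ are therefore bounded in $Y^{q,r}$. They agree with $\nabla p$ in $T_\rho$, so they converge weakly to $\nabla p$ as $\rho\to\infty$. By vertical translation and mollification, each $\nabla p_\rho$ is a norm limit of gradients of smooth functions with bounded support. The weak and norm closures of a subspace coincide, and (ii) follows.

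(iii) The estimate is clearly necessary. Assume that it holds. Since $C_0^\infty(\Omega)^n$ is dense in $Y^{q,r}$ and in $Y^{q,r}\cap L^2$, there is a bounded operator $\tilde Q$ on $Y^{q,r}$ that agrees with $Q$ on $Y^{q,r}\cap L^2$. Its adjoint agrees with $Q$ on $Y^{q',r'}\cap L^2$, so the estimate also holds for $(q',r')$. The operator $\tilde Q$ vanishes on $Y_\sigma^{q,r}$ and takes values in $Y_G^{q,r}$, which is closed by (i). By (ii), $\tilde Q$ is the identity on $Y_G^{q,r}$ and $\tilde Q^*$ is the identity on $Y_G^{q',r'}$. The first fact gives $Y_\sigma^{q,r}\cap Y_G^{q,r}=\{0\}$. The second shows that $f-\tilde Qf$ annihilates $Y_G^{q',r'}$, and so lies in $Y_\sigma^{q,r}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem.S}}

In the coordinates $(x,t)$ the operator $\nabla\Delta^{-1}{\rm div}$ is bounded in $L^r(\R;L^r(\R^d))$ by the Calder\'on--Zygmund theorem, and it commutes with translations in $t$. For $\tau\ne0$, its operator-valued convolution kernel $K(\tau)$ is the integral operator on $\R^d$ with kernel $\nabla^2\Gamma(x-y,\eta(x)-\eta(y)+\tau)$, where $\Gamma$ is the fundamental solution of $\Delta$. The argument of $\nabla^2\Gamma$ has length at least $c(|x-y|+|\tau|)$. Young's inequality therefore gives
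\[
\|K(\tau)\|_{L^r\to L^r}\le C|\tau|^{-1},\qquad\|K'(\tau)\|_{L^r\to L^r}\le C|\tau|^{-2}.
\]
By the theorem of Benedek, Calder\'on and Panzone \cite{BCP}, an operator with such a kernel that is bounded in $L^q(\R;L^r(\R^d))$ for one $q\in(1,\infty)$ is bounded for all of them. \hfill$\square$

\subsection{Proof of Lemma \ref{lem.limit}}

Identify each domain with $\R^n_+$ through its coordinates $(x,t)$. The gradient becomes $B_k\nabla$, where $B_k\xi=(\xi'-\xi_n\nabla\eta_k,\xi_n)$ for $\xi=(\xi',\xi_n)$. Define $B$ in the same way from $\eta$. The matrices $B_k^{\pm1}$ are uniformly bounded, and $B_k\to B$ a.e. For $f\in L^2\cap Y^{q,r}$ write the orthogonal projections as $Q_kf=B_k\nabla p_k$ and $Qf=B\nabla p$. For every $\varphi$ with $\nabla\varphi\in L^2(\R^n_+)$,
\[
\langle B_k\nabla(p_k-p),B_k\nabla\varphi\rangle=\langle B_k^\top(f-B_k\nabla p)-B^\top(f-B\nabla p),\nabla\varphi\rangle .
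\]
The first entry on the right tends to zero in $L^2$ by dominated convergence. Taking $\varphi=p_k-p$, we get $Q_kf\to Qf$ in $L^2$. Fatou's lemma along a subsequence gives $\|Qf\|_{q,r}\le C\|f\|_{q,r}$, and Lemma \ref{lem.dual}\,(iii) applies. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BC} F. Ballesta-Yag\"ue and M. J. Carro, Boundary value problems in graph Lipschitz domains in the plane with $A_\infty$-measures on the boundary, arXiv:2506.23961.

\bibitem{BM} A. Barton and S. Mayboroda, Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces, Mem. Amer. Math. Soc. 243 (2016); arXiv:1309.5404.

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.

\bibitem{Bo} M. E. Bogovski\u{\i}, Decomposition of $L_p(\Omega;\R^n)$ into the direct sum of subspaces of solenoidal and potential vector fields, Soviet Math. Dokl. 33 (1986), 161--165.

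\bibitem{FMM} E. Fabes, O. Mendez and M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{FKS} R. Farwig, H. Kozono and H. Sohr, On the Helmholtz decomposition in general unbounded domains, Arch. Math. 88 (2007), 239--248.

\bibitem{FM} D. Fujiwara and H. Morimoto, An $L_r$-theorem of the Helmholtz decomposition of vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 685--700.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.

\bibitem{Ge} J. Geng, $W^{1,p}$ estimates for elliptic problems with Neumann boundary conditions in Lipschitz domains, Adv. Math. 229 (2012), 2427--2448.

\bibitem{GS} J. Geng and Z. Shen, The Neumann problem and Helmholtz decomposition in convex domains, J. Funct. Anal. 259 (2010), 2147--2164.

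\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{HL} Q. Han and F. Lin, Elliptic Partial Differential Equations, 2nd ed., Amer. Math. Soc., 2011.

\bibitem{Ke} C. E. Kenig, Weighted $H^p$ spaces on Lipschitz domains, Amer. J. Math. 102 (1980), 129--163.

\bibitem{LV} O. Lehto and K. I. Virtanen, Quasiconformal Mappings in the Plane, 2nd ed., Springer, 1973.

\bibitem{MM} Y. Maekawa and H. Miura, Remark on the Helmholtz decomposition in domains with noncompact boundary, Math. Ann. 359 (2014); arXiv:1307.8168.

\bibitem{Mi} D. Mitrea, Sharp $L^p$-Hodge decompositions for Lipschitz domains in $\R^2$, Adv. Differential Equations 7 (2002), 343--364.

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sh1} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.

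\bibitem{Sh3} Z. Shen, Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains, Arch. Ration. Mech. Anal. 205 (2012), 395--424.

\bibitem{Sh2} Z. Shen, Weighted $L^2$ estimates for elliptic homogenization in Lipschitz domains, arXiv:2004.03087.

\bibitem{Sh4} Z. Shen, Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain, arXiv:2609.02552.

\bibitem{SS} C. G. Simader and H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in: Mathematical Problems Relating to the Navier--Stokes Equation, World Scientific, 1992, 1--35.

\end{thebibliography}

\end{document}
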